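\documentclass[onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ep{\varepsilon}
\def\cc{{\cal C}}
\def\cd{{\cal D}}
\def\ce{{\cal E}}
\def\ch{{\cal H}}
\def\cl{{\cal L}}
\def\cq{{\cal Q}}
\def\cR{{\cal R}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\tT{\tilde\Theta}
\def\st#1{\medskip\noindent{\bf #1.}}
\def\pf#1{\smallskip\noindent{\it #1.}}
\def\fin{\hfill$\square$\medskip}

\begin{document}

\title{Dissipationless flow and critical velocity in the Painlev\'e boundary layer of a Bose--Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aftalion et al.\ \cite{ADP} described a laser beam crossing the surface of a Bose--Einstein condensate as a cylinder in a Painlev\'e boundary layer, and concluded that it feels a radiation drag at every velocity. We prove that, in this model, every stationary flow has exactly zero drag below the Landau velocity of the surface waves. Above that velocity no stationary flow is energetically stable. We then construct a nonlinearly stable flow, without vortices in the cloud, for all velocities up to a threshold which is uniform in the Thomas--Fermi limit. For time dependent solutions close to this flow, the total impulse given to the beam stays bounded for all time. It follows that the critical velocity for stable flow is bounded above and below by constant multiples of $L^{-1/2}$ times the 2D critical velocity, where $L$ is the depth of the layer.
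\end{abstract}

\maketitle

When a blue detuned laser beam is swept through a trapped condensate, dissipation sets in well below the speed of sound \cite{R,O}. In a homogeneous 2D fluid, Frisch et al.\ \cite{FPR} related the onset to the appearance of a sonic point on the obstacle. The beam of the experiments also crosses the surface of the cloud, where the local sound velocity tends to zero. Aftalion et al.\ \cite{ADP} derived a boundary layer model for this region. A scattering argument led them to a drag of order $v^3/|\log v|^{8/3}$ at arbitrarily small velocity $v$. Their simulations showed vortex shedding above a threshold which is lower than the 2D one and insensitive to the depth of the layer. Aftalion and Blanc \cite{AB} then proved that a vortex-free stationary solution exists at small velocity, for a fixed cylinder in a truncated layer of fixed depth. Lin and Wei \cite{LW} constructed flows past large obstacles in a homogeneous fluid, and Karali and Sourdis \cite{KS} justified the Painlev\'e layer for a condensate at rest. The surface waves of the layer were studied in \cite{AKPS,MF,An}. Muryshev and Fedichev \cite{MF} and Anglin \cite{An} proposed that their Landau velocity sets the scale of the critical velocity, and Anglin computed it numerically.

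In this paper we determine the drag at low velocity and the order of the critical velocity for the nonlinear 3D problem. We show that the drag law of \cite{ADP} does not hold: the drag vanishes on a whole interval of velocities. We also go beyond \cite{AB} in three ways. Our range of existence does not shrink when the depth and the radius tend to infinity, as they do in the Thomas--Fermi limit. The dilute tail of the cloud is included. Finally, the flow is stable under the time dependent equation. The main difficulty is that the energy of the flow diverges in this limit, so that uniformity has to come from local estimates.

We multiply the lengths of \cite{ADP} by $(2\sqrt{\rho_0})^{1/3}$, where $\rho_0$ is their chemical potential, and divide $u$ and $v$ by the same factor. Let $(r,\vartheta)$ be polar coordinates in the $(x,y)$ plane. In the frame of the beam $\cc=\{r=a\}$, the equation is
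\be\label{gp}
-2i\partial_tu=\Delta u-2iv\partial_xu+(z-|u|^2)u\quad\hbox{in }\Omega=\{r>a\}\times I .
\ee
We treat both the {\it truncated layer} $I=(0,L)$, used in the simulations of \cite{ADP}, and the {\it full layer} $I=(-\infty,L)$, in whose tail the drag was estimated. The undisturbed profile is the positive solution of the Painlev\'e II equation
\be\label{pain}
p''+(z-p^2)p=0,\qquad p(\inf I)=0,\qquad p(L)=\sqrt L .
\ee
We impose $u=0$ on $\cc$, and also on $z=0$ in the truncated layer. On $z=L$ we impose $\partial_z(u/p)=0$, that is $u_z=\beta u$ with $\beta=p'(L)/p(L)$. We assume $L\ge6$. The data of \cite{ADP} give $L\approx6.3$ and $a\approx6.1$, and both grow like $\ep^{-2/3}$ when their Thomas--Fermi parameter $\ep$ tends to zero.

Write $(f,g)={\rm Re}\,f\bar g$. Let $\ch$ be the space of functions satisfying the Dirichlet conditions, with norm $\|g\|_\ch^2=\int|\nabla g|^2+(1+|z|)|g|^2$. The words ``local'' and ``bounded support'' refer to the horizontal variables when applied to $\ch$ or to test functions. A {\it stationary flow} is a time independent weak solution, locally in $\ch$, for which there is a real function $\alpha(x,y)$ such that, as $r\to\infty$,
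\be\label{far}
\nabla\alpha\to0,\qquad\alpha=o(\sqrt r),\qquad\|u-e^{i\alpha(x,y)}p\|_{L^2(D_1(x,y)\times I)}\to0 .
\ee
Here $D_1(x,y)$ is the unit disc centred at $(x,y)$. No rate and no finite energy are assumed. In particular, the case $\alpha=0$ allows outgoing waves of amplitude $r^{-1/2}$. The drag is
\be\label{drag}
\cd=\int_\cc|u_r|^2\cos\vartheta\,dS .
\ee
This is Eq.~(3) of \cite{ADP} with its two terms added. With the printed minus sign they cancel identically, since $u=0$ on $\cc$.

If $U$ is a stationary flow, the energy of $U+g$ relative to $U$ is
$$
E(g)=\int|\nabla g|^2-2v(ig,g_x)+(|U|^2-z)|g|^2+\tfrac12\big(|U+g|^2-|U|^2\big)^2-\beta\int_{z=L}|g|^2 .
$$
We call $U$ {\it stable} if the quadratic part of $E$ is nonnegative on $\ch$. Without the obstacle, for $U=p$ and $g=p(s+i\theta)$, this quadratic part is
$$
\cq_v=\int_{{\mathbb R}^2\times I}p^2\big(|\nabla\theta|^2+|\nabla s|^2+2p^2s^2-4vs\theta_x\big).
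$$
The Landau velocity is $v_L=\sup\{v:\cq_v\ge0\}$. It does not depend on the obstacle.

\st{Theorem 1} {\it Let $a>0$. In both layers, if $|v|<v_L$, every stationary flow has $\cd=0$. If $|v|>v_L$, no stationary flow is stable. Moreover $1/2\le v_L\le2$.}

\st{Theorem 2} {\it For each $\Lambda\ge1$ there are $v_0,\delta,C>0$, depending only on $\Lambda$, with the following properties in both layers. Let $1\le a\le\Lambda L$ and $|v|\le v_0$.

(i) There is a stable stationary flow $U$ with $\cd=0$. It has no vortex in $z>0$, where
\be\label{novortex}
\big|\,|U|/\eta-1\big|\le C|v|(1+z)^{-1/2}.
\ee
Here $\eta>0$ is the state at rest of Lemma 2.

(ii) If $\|g_0\|_\ch\le\delta$, equation (\ref{gp}) has a global weak solution $u=U+g$ with $g(0)=g_0$ such that, for all $T$,
\be\label{dyn}
\big\||u(T)|^2-|U|^2\big\|_{L^2}\le C\|g_0\|_\ch,\qquad\Big|\int_0^T\cd\,dt\Big|\le CL^2\|g_0\|_\ch .
\ee
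These bounds also hold for every solution with this datum that is continuous in $\ch$ and conserves $E$, as long as it exists.}

\medskip
In particular the time averaged drag is zero. When $u$ is not smooth, the impulse in (\ref{dyn}) means the change of momentum $2P(g(T))-2P(g_0)$, where $P(g)=\int(ig,g_x+2U_x)$. We check below that the two agree for smooth solutions.

We first analyze the undisturbed layer. The bounds on $v_L$ are crude, and we need them only because they do not depend on $L$. For $L=\infty$, Anglin's numerical value is $v_L\approx1$ in our units.

\st{Lemma 1} {\it We have $p^2\le z+1/2$ for $z\ge0$, $0<\beta\le1/2$, and $1/2\le v_L\le2$. For real $s$,}
\be\label{gap}
q(s):=\int_Ip^2(s'^2+2p^2s^2)\ge\int_Ip^2s^2 .
\ee

\pf{Proof} Let $S=\sqrt{z^2+1}$. Since $1/(2S^2)-z/S^3\le S-z$, the function $((z+S)/2)^{1/2}$ is a supersolution of (\ref{pain}). Hence $p^2-z\le\min(1/2,1/(4z))$ for $z>0$. In the full layer, comparison with the Airy function shows that $p$ decays faster than exponentially.

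Near $\inf I$ we have $p'>0$. At a first zero $z_1$ of $p'$ we would have $p'''=-p<0$, and therefore $p''<0$, that is $p^2<z$. Then $p$ would be concave and decreasing on $[z_1,L]$, which contradicts $p(L)^2=L$. So $W=p'/p$ is positive. It solves $W'=p^2-z-W^2$, and $1/z+1/(2\sqrt z)$ is a supersolution of this equation for $z>0$. Thus $W\le1/2$ for $z\ge5$, and $p^2\ge L/e>2$ on $[L-1,L]$.

Put $f=ps$, so that $q=\int f'^2+(3p^2-z)f^2-\beta f(L)^2$. We have $(-\partial_z^2+3p^2-z)p'=p$ and $p''(L)=0$. Writing $f$ as a multiple of $p'$ gives the first inequality below. Expanding $\int p^2(s'+ms)^2\ge0$, for a Lipschitz function $m$, gives the second:
$$
q\ge\int\frac{f^2}W-\beta f(L)^2,\qquad q\ge\int(2p^2+m'+2Wm-m^2)f^2-m(L)f(L)^2 .
$$
Take $m=1$ for $z\le L-1$, decreasing linearly to $m(L)=-1$. Add the two inequalities with weights $2/3$ and $1/3$. The boundary term is nonnegative. For $z\le L-1$ the coefficient of $f^2$ is at least $\frac23(W+W^{-1})-\frac13\ge1$. For $z\ge L-1$ it is at least $\frac43+\frac13(4-2-1-1)$. This proves (\ref{gap}).

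Consequently $\cq_v\ge\int p^2(\theta_x^2+s^2-4vs\theta_x)\ge0$ for $|v|\le1/2$. For the upper bound, take $p(s+i\theta)=e^{2ix}\sin z$ on $0<z<\pi$, with a wide horizontal cutoff. The ratio of $\cq_2$ to $\int p^2(s^2+\theta^2)$ is at most $4+1+(1+\pi/2)-8+o(1)<0$. \fin

We now turn to the drag. Both proofs use division by a positive state at rest $f$, as in Lassoued and Mironescu \cite{LM}. Write
$$
u=fe^{i\varphi}(1+\psi),\qquad s={\rm Re}\,\psi,\qquad\theta=\varphi+{\rm Im}\,\psi .
$$
The energy density of (\ref{gp}) is $|\nabla u|^2-2v(iu,u_x)-z|u|^2+|u|^4/2$, with a surface term $-\beta|u|^2$ on $z=L$. For variations of bounded support, an integration by parts replaces it by
\begin{gather}
f^2\big(|\nabla\theta|^2+|\nabla s|^2+2f^2s^2-2v\theta_x+R_f\big),\label{dens}\\
R_f=2(\nabla\varphi-ve_x)\cdot(i\psi,\nabla\psi)+(|\nabla\varphi|^2-2v\varphi_x)(2s+|\psi|^2)+f^2(2s|\psi|^2+\tfrac12|\psi|^4).\nonumber
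\end{gather}

\pf{Proof of Theorem 1} In this proof, constants may depend on $u$, $v$ and $L$. By Kato's inequality, $\Delta|u|\ge-(z+v^2)|u|$, so $u$ is bounded. The difference $g$ between $u$ and a constant phase times $p$ then satisfies $\Delta|g|\ge-C|g|$. By (\ref{far}) and the local bound for subsolutions, $u-e^{i\alpha}p$ tends to zero in $L^2(I)\cap L^\infty(I)$ as $r\to\infty$.

If $|v|>v_L$, choose a function of bounded support with $\cq_v<0$. Translate it far from the obstacle and multiply it by the local value of $e^{i\alpha}$. The quadratic part of $E$ tends to $\cq_v<0$, so $u$ is not stable.

Now let $|v|<v_L$. The function $n(x,y)=\int_Iup\,dz$ solves $\Delta n-2ivn_x=\int_I(|u|^2-p^2)up\,dz$, whose right side tends to zero. So for $r\ge R_0$, with $R_0$ large, $n$ has an argument $\varphi(x,y)$ with $\varphi-\alpha\to0$ and $\nabla\varphi\to0$. Use (\ref{dens}) with $f=p$ and this $\varphi$. Then $\int_Ip^2\,{\rm Im}\,\psi\,dz=0$, and $p\psi\to0$ in $L^2(I)\cap L^\infty(I)$. Set
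$$
e(x,y)=|\nabla\varphi|^2+\int_Ip^2(|\nabla\psi|^2+|\psi|^2)\,dz .
$$
The operator $-\partial_z^2+p^2-z$ has compact resolvent, and $p$ is its simple ground state. Together with (\ref{gap}), this gives, for pairs $(\varphi,\psi)$ of bounded support with the above orthogonality,
$$
\cq_v\ge(1-|v|/v_L)\cq_0\ge c\int e\,dx\,dy .
$$

The quadratic part of (\ref{dens}) is the density of $\cq_v$, up to an $x$ derivative. Vary $(\varphi,\psi)$ by $\chi^2(\varphi,\psi)$, where $\chi(x,y)$ has bounded support in $r>R_0$. The quadratic part contributes twice
$$
\cq_v(\chi s,\chi\theta)-\int|\nabla\chi|^2p^2(s^2+\theta^2).
$$
Each higher order term contains, besides two factors controlled in $L^2$, a factor $\nabla\varphi$ or $p\psi$ which tends to zero. These terms contribute at most $o(1)\int\chi^2e+|\nabla\chi|^2(1+\varphi^2)$ as $R_0\to\infty$. Since the total variation vanishes, for $R_0$ large
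$$
\int\chi^2e\le C\int|\nabla\chi|^2(1+\varphi^2).
$$
Take $\chi=1$ for $R_0+1\le r\le2R$ and $\chi=0$ for $r\ge3R$. As $\varphi=o(\sqrt r)$, we obtain
\be\label{growth}
\int_{R<r<2R}e\,dx\,dy=o(R).
\ee

The stress ${\bf T}=2(\nabla u,u_x)-(|\nabla u|^2-z|u|^2+|u|^4/2)e_x$ is divergence free. Its flux density is $|u_r|^2\cos\vartheta$ on $\cc$, $\beta\partial_x|u|^2$ on $z=L$, and zero on the bottom of the truncated layer. We may integrate by parts: reflection across the horizontal faces shows that $u$ is $C^1$ and locally $H^2$ up to the edges, and in the full layer $u$ and $\nabla u$ decay faster than exponentially in the tail. With $\chi=1$ for $r\le R$ and $\chi=0$ for $r\ge2R$, we get
$$
\cd=\int\Big[\chi_x\cl(u)-2\nabla\chi\cdot\int_I(\nabla u,u_x)\,dz\Big]dx\,dy,
$$
where $\cl(u)=\int_I(|\nabla u|^2-z|u|^2+|u|^4/2)\,dz-\beta|u(L)|^2$. For $w=u/p$,
$$
\cl(u)-\cl(p)=\int_Ip^2\big(|\nabla w|^2+\tfrac12p^2(1-|w|^2)^2\big)\,dz\le Ce .
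$$
The constant $\cl(p)$ integrates to zero against $\chi_x$, and the remaining term involves only horizontal derivatives of $u$. Hence $|\cd|\le CR^{-1}\int_{R<r<2R}e$, which tends to zero by (\ref{growth}). \fin

This shows what is missing from the scattering argument of \cite{ADP}. Its outgoing wave has the vertical profile $p(z)$, which is not confined to the dilute region. The wave continues into the dense region, where the interaction cannot be dropped. Once the interaction is kept, $\cq_v$ is positive, and no stationary wave can carry momentum to infinity.

We next construct the flow. From now on, the constants in $\lesssim$ and $\asymp$ depend only on $\Lambda$. Let $d=r-a$, and let $\xi=(1+z_+)^{-1/2}$ be the healing length. We use the following fact on boxes of size $\xi$. A weight comparable to a constant times $1$, $d^2$, $z^2$ or $d^2z^2$ becomes uniform when $d$ or $z$ is regarded as the radial variable of ${\mathbb R}^3$. After an even reflection at $z=L$, equations in divergence form with such a weight and natural boundary conditions therefore obey Moser's local bound and Harnack's inequality \cite{GT}, with uniform constants. The Poincar\'e inequality also holds for these weights.

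\st{Lemma 2} {\it For $v=0$ there is a stationary solution $0<\eta\le p$ such that:

(a) $\eta\asymp p\min(1,d/\xi)$ for $z>-1$, where $p\asymp1/\xi$ in the full layer and $p\asymp\min(1,z)/\xi$ in the truncated one;

(b) $|\eta^2-z|\lesssim1+d^{-2}$ for $z\ge1$;

(c) in the full layer, $\eta(x,y,z-h)\lesssim e^{-h}\eta(x,y,z)$ for $z\le0\le h$.}

\pf{Proof} Take a ball of radius $\rho\le\min(d,z)$ about a point of $\overline\Omega$, and let $\phi$ be its first Dirichlet eigenfunction, equal to 1 at the centre. If $c^2\le z-\rho-\pi^2/\rho^2$, then $c\phi$ is a subsolution, also on $z=L$ since $\beta>0$. Increasing $c$ from zero and using the strong maximum principle shows that it lies below $p$. Monotone iteration from $p$ gives a solution $\eta\le p$ above all these subsolutions. So
$$
\eta^2\ge z-\rho-\pi^2/\rho^2 .
$$
With $\rho=\min(d,1)$ and Lemma 1, this gives (b). It also gives $\eta\gtrsim1$ for $z=6$, $d\ge3$, and $\eta^2\ge z/2$ when $z$ and $d/\xi$ exceed a fixed constant.

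The bounds on $p$ follow from these lower bounds, Lemma 1 and Harnack's inequality (applied to $p/z$ in the truncated layer). Near the cylinder, put $f=p\log(r/a)$. The quotient $b=\eta/f$ solves ${\rm div}(f^2\nabla b)+(p^2-\eta^2)f^2b=0$ with natural boundary conditions. Harnack's inequality for $b$, along chains of boundedly many boxes, gives (a).

For (c), set $\eta_h(x,y,z)=\eta(x,y,z-h)$. The boundary gradient estimate, the decay of $p$ and (a) give $\eta_h\le Ke^{-h}\eta$ on $z=0$, for a constant $K\ge1$. Let $K_h=Ke^{-h}$ for $h\ge1$ and $K_h=K$ for $h<1$. At points of $z\le0$ where $\eta_h>K_h\eta$ we have $\eta_h^2+h\ge\eta^2$, because $\eta^2\le1/2$ there. So $(\eta_h-K_h\eta)_+$, extended by zero, is bounded and subharmonic in a half space and vanishes on its boundary. Hence it is zero. \fin

A polar representation of $u$ is not suitable in the tail, where $u/\eta$ need not be small or bounded. We use instead a phase that is averaged over cells. Cut $\Omega\cap\{z>0\}$ into boxes $Q$ in cylindrical coordinates, with sides comparable to $\xi/10$. In the full layer, prolong the boxes that touch $z=0$ down to $-\infty$. Let $K_Q$ be the concentric box of half the size of the unprolonged cell, and let $\langle\cdot\rangle_Q$ be the mean over $K_Q$. Let $Q^*$ be a box of the same kind and of comparable size that contains all cells at most two steps from $Q$. Choose a smooth partition of unity $\chi_Q$, independent of $z$ for $z\le0$, with $\chi_Q=1$ on $K_Q$, $|\nabla\chi_Q|\lesssim1/\xi$, and support in the cells touching $Q$. Then
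$$
A\theta=\sum_Q\langle\theta\rangle_Q\,\chi_Q
$$
is a projection. In a formula about a cell, $\xi$ denotes its value there.

Let $d\mu=\eta^2dx\,dy\,dz$, so that $\mu(Q)\asymp\xi$. On $Q$ and $Q^*$ the Poincar\'e inequality for $\mu$ holds with constant $C\xi$. Above $z=0$ this follows from (a). The tail is added by the inequality
$$
\int_{-\infty}^0\eta^2|f-f(0)|^2dz\lesssim\int_{-\infty}^0\eta^2|f_z|^2dz,
$$
which follows from (c) and $|f(z)-f(0)|^2\le\int_z^0e^{z'-z}|f_z(z')|^2dz'$. We also have
\be\label{gs}
\int|\nabla f|^2d\mu=\int|\nabla(\eta f)|^2+(\eta^2-z)|\eta f|^2-\beta\int_{z=L}|\eta f|^2 ,
\ee
so that multiplication by $\eta$ is an isomorphism from $H^1(\mu)$ onto $\ch$.

For a real pair $X=(s,\theta)$, define
$$
\varphi=A\theta,\qquad\psi=s+i(\theta-\varphi),\qquad\Phi(X)=\eta e^{i\varphi}(1+\psi),\qquad\|X\|^2=\int(|\nabla\theta|^2+|\nabla s|^2+2\eta^2s^2)\,d\mu .
$$
Let $H$ be the completion of the pairs of bounded support for this norm, with $\theta$ taken modulo constants. Write $\|X\|_Q$ for the same norm on $Q$, and $[X]=\sup_Q\xi^{-1/2}\|X\|_Q$. Since $\eta\asymp1/\xi$ on $K_Q$, the Poincar\'e inequality gives $\|\eta s\|_{L^2(Q)}\lesssim\xi\|X\|_Q$. Apply it also to $\theta$, and apply (\ref{gs}) and Sobolev's inequality to $\psi$ times a cutoff. We obtain
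\be\label{cell}
\xi^{1/2}\sup_Q|\nabla\varphi|+\|\eta\nabla\psi\|_{L^2(Q)}+\xi^{1/2-3/k}\|\eta\psi\|_{L^k(Q)}\lesssim\|X\|_{Q^*},\qquad2\le k\le4 .
\ee
By (\ref{dens}), the energy of $\Phi(X)$ is
$$
\ce(X)=\|X\|^2-2v\ell(\theta)+\cR(X),\qquad\ell(\theta)=\int\theta_x\,d\mu,\qquad\cR(X)=\int R_\eta\,d\mu .
$$

\st{Lemma 3} {\it The functions $p-\eta$ and $\eta_x$ are in $L^2$, and $\ell$ extends to $H$ with $|\ell(\theta)|\lesssim L^2\|X\|$. The functional $\cR$ is a polynomial on $H$ with $\cR(0)=\cR'(0)=0$. If $\omega_Q=\xi|v|+\xi^{1/2}\|X\|_{Q^*}\le1$ for all $Q$, then}
\be\label{hess}
|\cR''(X)[Y,Z]|\lesssim\sum_Q\omega_Q\|Y\|_{Q^*}\|Z\|_{Q^*}.
\ee

\pf{Proof} Use H\"older's inequality, (\ref{cell}) and $\eta\lesssim1/\xi$ on a cell. The quadratic, cubic and quartic parts of $\cR$ are then multilinear forms with norms at most $C\xi|v|$, $C\xi^{1/2}$ and $C\xi$ on that cell. This gives (\ref{hess}).

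The difference $g=p-\eta$ solves $-\Delta g+(p^2+p\eta+\eta^2-z)g=0$. Test this equation with $\chi^2g$, where $\chi(x,y)$ vanishes on $\cc$. By (\ref{gs}) and $p\ge\eta$,
$$
\int|\nabla\chi|^2g^2\ge\|(\chi g/\eta,0)\|^2\gtrsim\int\chi^2g^2 .
$$
Take $\chi=\min(1,d)e^{-\gamma d}$ and let $\gamma\to0$. This gives $\int g^2\lesssim\int_{d<1}p^2\lesssim aL^2$. The local energy estimates for $g$ in $d>1$ and for $\eta$ in $d<1$ then give $\int\eta_x^2\lesssim aL^3\lesssim L^4$.

Let $\chi(r)$ vanish for $r\le2a$ and equal 1 for $r\ge3a$, with $|\chi'|\lesssim1/a$. The field ${\bf j}=p^2(\partial_y,-\partial_x,0)(y\chi)$ is horizontal and divergence free. It is $O(p^2)$, and it equals $p^2e_x$ for $r\ge3a$. For $\theta$ of bounded support,
$$
\ell(\theta)=\int(\eta^2e_x-{\bf j})\cdot\nabla\varphi-2\int\eta\eta_x(\theta-\varphi).
$$
By (\ref{cell}), both $\|p\nabla\varphi\|_{L^2}$ and $\|\eta(\theta-\varphi)\|_{L^2}$ are $\lesssim\|X\|$. Finally $\int|\eta^2e_x-{\bf j}|^2/p^2\lesssim a^2L^2\lesssim L^4$. \fin

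The norm $\|X\|$ of the flow is allowed to be as large as $|v|L^2$, so Lemma 3 alone would give a threshold that tends to zero as $L\to\infty$. The next lemma removes this loss. It passes from averages at the scale $L$ down to single cells, in the spirit of the Lipschitz estimates of Avellaneda and Lin \cite{AL}.

Let $\pi(x,y,z)=(x,y,z_+)$ and $d\nu=z_+\,dx\,dy\,dz$. For $\bx\in\overline\Omega$ with $z\ge0$, set $B(\bx,R)=\{\by\in\Omega:|\pi\by-\bx|<R\}$. The measure $\nu$ is doubling, $\nu(Q)\asymp\xi$, and $\nu(B(\bx,R))\asymp R^3(z+R)$ for $R\le L$.

\st{Lemma 4} {\it Let $\Theta$ be locally in $H^1(\mu)$ and satisfy $\int(\nabla\Theta-F)\cdot\nabla h\,d\mu=0$ for all $h\in H^1(\mu)$ of bounded support. Put
$$
\Gamma(\bx,R)^2=\frac1{\nu(B(\bx,R))}\int_{B(\bx,R)}|\nabla\Theta|^2d\mu .
$$
If $\Gamma(\bx,L)\le M$ for all $\bx$ and $\|F\|_{L^2(Q,\mu)}\le M\xi^{3/2}$ for all $Q$, then $\|\nabla\Theta\|_{L^2(Q,\mu)}\lesssim M\xi^{1/2}$ for all $Q$.}

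\pf{Proof} By covering, $\Gamma(\bx,R)\lesssim M$ for $R\ge L$. For a constant $N$ to be chosen, let
$$
S=\sup\{\Gamma(\bx,R):R\ge N\xi(\bx)\}.
$$
This is finite since $L$ is finite, and it suffices to prove $S\lesssim M$. For $R\ge\xi(\bx)$ we have
\be\label{xi}
\sup_{B(\bx,R)}\xi\lesssim R^{1/3}\xi(\bx)^{2/3}\le R .
\ee
Indeed, either $R\le(1+z)/2$ and $\xi\asymp\xi(\bx)$ on the ball, or the middle term is $\gtrsim1$.

{\it Step 1: comparison with the weight $z$.} Let $\kappa=0$ where $\min(d,z)\le\xi$ and $\kappa=1$ where $\min(d,z)\ge2\xi$, with $|\nabla\kappa|\lesssim1/\xi$. Set $\tT=A\Theta+\kappa(\Theta-A\Theta)$. By (a) and (\ref{cell}), $\|\nabla\tT\|_{L^2(Q,\nu)}\lesssim\|\nabla\Theta\|_{L^2(Q^*,\mu)}$. For a Lipschitz function $h$ on $z\ge0$ with Gaussian decay, the equation tested with $h\circ\pi$ gives
\be\label{weak}
\Big|\int\nabla\tT\cdot\nabla h\,d\nu\Big|\le\int|\nabla h|\circ\pi\;d\sigma,\qquad d\sigma=|z_+\nabla\tT-\eta^2(\nabla\Theta-F)|\,dx\,dy\,dz .
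\ee
Let $m=\xi+\xi/(\xi+d)$. On cells where $\kappa\equiv1$, (b) gives $|z-\eta^2|\lesssim mz$. On the other cells $m\asymp1$. In both cases
$$
\sigma(Q)\lesssim m\,\xi^{1/2}\|\nabla\Theta\|_{L^2(Q^*,\mu)}+mM\nu(Q).
$$
For $\xi(\bx)\le R\le L$, the $\nu$-mean of $\xi^2$ on $B(\bx,R)$ is $\lesssim(1+z+R)^{-1}$. Integrating over horizontal slices, the mean of $\xi^2/(\xi+d)^2$ is $\lesssim R^{-1}\sup\xi$. By (\ref{xi}), both are $\lesssim(\xi(\bx)/R)^{2/3}$. For $R\ge L$ both are $\lesssim1/L\lesssim(\xi(\bx)/L)^{2/3}$. The Cauchy--Schwarz inequality now gives, for $R\ge\xi(\bx)$,
\be\label{sigma}
\frac{\sigma(B(\bx,R))}{\nu(B(\bx,R))}\lesssim\Big(\frac{\xi(\bx)}{\min(R,L)}\Big)^{1/3}\big(M+\Gamma(\bx,CR)\big).
\ee

{\it Step 2: the heat kernel.} Let $P_t$ be the Neumann heat semigroup of $z^{-1}{\rm div}(z\nabla\,\cdot)$ on $\Omega\cap\{z>0\}$, with kernel $k_t$ relative to $\nu$. We claim that, for $t\le L^2$ and $i,j\in\{0,1\}$,
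\be\label{heat}
|\nabla_\bx^i\nabla_\by^jk_t(\bx,\by)|\lesssim t^{-(i+j)/2}\,\nu(B(\bx,\sqrt t))^{-1}e^{-|\bx-\by|^2/Ct}.
\ee
If $z$ is regarded as the radial variable of a disc of radius $L$, then $k_t$ is the angular average of a product of two planar Neumann kernels, those of this disc and of $\{r>a\}$. For $t\le L^2$, each planar kernel $k$ satisfies $k+t|\partial_tk|\lesssim t^{-1}e^{-|\zeta-\zeta'|^2/Ct}$. This is the Gaussian bound for inner uniform domains \cite[Theorem 3.10]{GS}, together with the resulting bound on time derivatives \cite{Da}. The constants are scale invariant.

To bound $\nabla k$, take $R=\sqrt t$ in the following estimate: a function with zero normal derivative satisfies $R|\nabla f(\zeta)|\lesssim\sup_{|\zeta'-\zeta|<CR}(|f|+R^2|\Delta f|)$. This is the usual interior or boundary estimate, except in the exterior domain when $R>a$ and $|\zeta|<2R$. In that case cut $f$ off in $3R<r<4R$, where the interior estimate applies, and use the Neumann function
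$$
G(\zeta,\zeta')=\frac1{2\pi}\log\frac{|\zeta-\zeta'|\,|\zeta\bar\zeta'-a^2|}{|\zeta|\,|\zeta'|}
$$
in complex notation. Since $|\zeta\bar\zeta'-a^2|\ge a|\zeta-\zeta'|$, we have $|\nabla_\zeta G|\lesssim1/|\zeta-\zeta'|$, and the estimate follows. Mixed derivatives are bounded by the semigroup law, and the angular average gives (\ref{heat}).

We have $\partial_tP_t\tT(\bx)=-\int\nabla_\by k_t\cdot\nabla\tT\,d\nu$. Apply (\ref{weak}) with $h=\nabla_\bx k_t(\bx,\cdot)$, and sum (\ref{sigma}) over dyadic balls. For $\xi(\bx)\le\sqrt t\le L$ this yields
\be\label{dt}
|\partial_t\nabla P_t\tT(\bx)|\lesssim\frac1t\Big(\frac{\xi(\bx)}{\sqrt t}\Big)^{1/3}\Big(M+\sup_{R\ge\sqrt t}\Gamma(\bx,R)\Big).
\ee
Also $|\nabla P_{L^2}\tT|\lesssim M$, by (\ref{heat}) and the Poincar\'e inequality for $\nu$ on balls of radius at least $L$. The latter is the product of the Poincar\'e inequalities of the two planar domains \cite{GS}.

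{\it Step 3: absorption.} Fix $\bx$ and $N\xi(\bx)\le R\le L$. Let $0<\tau<1$ and $h=P_{(\tau R)^2}\tT$. Let $B'=B(\bx,CR)$ contain $Q^*$ for every cell $Q$ that meets $B(\bx,2R)$. By (\ref{xi}), $\xi\lesssim N^{-2/3}R$ on $B'$, so $\xi\le\tau R$ there if $N$ is large in terms of $\tau$. By doubling, $\Gamma(\by,R')\le C_\tau S$ for $\by\in B'$ and $R'\ge\tau R$. Integrating (\ref{dt}) from $(\tau R)^2$ to $L^2$ gives
$$
\sup_{B'}|\nabla h|\lesssim M':=M+C_\tau N^{-2/9}(M+S).
$$
Next integrate $\partial_tP_t\tT$ from $0$ to $(\tau R)^2$, using (\ref{heat}) with $i=0$, $j=1$. The Gaussian kernel is bounded on $L^2(\nu)$ by Schur's test, and its tails are summable over the balls $B(\bx,2^jR)$. Therefore
$$
\|\tT-h\|_{L^2(B',\nu)}\lesssim\tau RS\,\nu(B')^{1/2},
$$
with a constant independent of $\tau$. On each $K_Q$ the measures $\mu$ and $\nu$ are comparable, and $\Theta-\tT$ is controlled by (\ref{cell}). The Poincar\'e inequality on each cell thus gives
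$$
\|\Theta-h\circ\pi\|_{L^2(B(\bx,2R),\mu)}\lesssim R\big(\tau S+N^{-2/3}(S+M')\big)\nu(B')^{1/2}.
$$
Finally, test the equation with $\chi^2(\Theta-h\circ\pi)$, where $\chi$ is a cutoff between $B(\bx,R)$ and $B(\bx,2R)$. We get
$$
\Gamma(\bx,R)\le C\big(M+\tau S+C_\tau N^{-2/9}(M+S)\big).
$$
Choosing first $\tau$ small and then $N$ large gives $S\le CM+S/2$. \fin

\pf{Proof of Theorem 2(i)} For $X\in H$, define $\tilde X=(\tilde s,\tilde\theta)\in H$ by
$$
2\langle\tilde X,Z\rangle_H=2v\ell(Z)-\cR'(X)Z\qquad\hbox{for all }Z\in H,
$$
where $\ell$ acts on the second component. Consider the closed convex set
$$
{\cal K}=\{X:\ \|X\|\le K_1|v|L^2,\ [X]\le K_2|v|\}.
$$
On ${\cal K}$ we have $\omega_Q\lesssim(1+K_2)|v|\xi$. If $(1+K_2)|v|$ is small, (\ref{hess}) shows that $X\mapsto\tilde X$ has Lipschitz constant at most $1/2$ in $H$. By Lemma 3, $\|\tilde X\|\le C|v|L^2+\|X\|/2$. This fixes $K_1$, independently of $K_2$. Integrating (\ref{hess}) from $0$ to $X$ also gives
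\be\label{src}
|\cR'(X)Z|\le M_1\sum_Q\xi^{3/2}\|Z\|_Q,\qquad M_1=C(1+K_2)^2v^2 .
\ee

Take $Z=(0,h)$. By (\ref{src}) and the Hahn--Banach theorem, $\Theta=\tilde\theta-vx$ solves the equation of Lemma 4 with $\|F\|_{L^2(Q,\mu)}\le M_1\xi^{3/2}$. Since $\nu(B(\bx,L))\asymp L^4$, we have $\Gamma(\bx,L)\lesssim|v|$. Hence $\|(0,\tilde\theta)\|_Q\lesssim(|v|+M_1)\xi^{1/2}$.

To estimate $\tilde s$ on a cell $Q_0$, let $n(Q)$ be the number of steps from $Q_0$ to $Q$. Take $Z=(w^2\tilde s,0)$ with $w=\sum e^{-\gamma n(Q)}\chi_Q$. As $|\nabla w|\lesssim\gamma w/\xi$, the terms containing $\nabla w$ are absorbed for a small fixed $\gamma$. We obtain
$$
\|(\tilde s,0)\|_{Q_0}^2\lesssim M_1^2\sum_Qe^{-2\gamma n(Q)}\xi_Q\lesssim M_1^2\xi_{Q_0}.
$$
The last inequality holds because $\xi^{-3}$ changes by $O(1)$ at each step, so that $\xi_Q/\xi_{Q_0}$ and the number of cells grow polynomially in $n(Q)$.

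Thus $[\tilde X]\le C|v|+C(1+K_2)^2v^2$. Choose $K_2=2C$, and then $v_0<1/2$ small. The map is a contraction of ${\cal K}$. Its fixed point $X_U$ is a critical point of $\ce$, and we set $U=\Phi(X_U)$.

Every variation $\eta e^{i\varphi}b\in\ch$ of bounded support comes from a variation of $X$. Indeed $\langle s\rangle_Q=O(v)$, so we may take
$$
\dot\varphi=\sum_Q\frac{\langle{\rm Im}\,b\rangle_Q}{1+\langle s\rangle_Q}\chi_Q,\qquad\dot\psi=b-i\dot\varphi(1+\psi),
$$
and then $A\,{\rm Im}\,\dot\psi=0$, as required. So $U$ is a weak solution of (\ref{gp}). The function $\alpha=\varphi(\cdot,\cdot,L)$ has gradient in $L^2\cap L^\infty$, tending to zero at infinity. Morrey's inequality gives $\alpha=O(r^{1/3})$. Together with (\ref{cell}) and $p-\eta\in L^2$, this gives (\ref{far}). Theorem 1 then shows that $\cd=0$.

The function $w=e^{-ivx}U/\eta$ solves ${\rm div}(\eta^2\nabla w)+\eta^2\big(v^2+\eta^2(1-|w|^2)\big)w=0$ with natural boundary conditions. By (\ref{cell}), its root mean square distance on $Q^*$ from a constant $c$ of modulus one is $O(|v|\xi)$. Apply Moser's bound to $|w|$, and then to $|w-c|$, which satisfies
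$$
{\rm div}(\eta^2\nabla|w-c|)\ge-C\eta^2(\xi^{-2}|w-c|+v^2).
$$
This gives (\ref{novortex}). With the local bound for $|U|$ in the tail, we have $|U|^2\lesssim1+z_+$ everywhere. Stability is proved in the next argument. \fin

\pf{Proof of Theorem 2(ii)} Decrease $v_0$ if necessary. By (\ref{hess}) there is a uniform $\delta_0>0$ such that
\be\label{coerc}
\ce(X_U+Y)-\ce(X_U)\ge\tfrac12\|Y\|^2\qquad\hbox{for }\|Y\|\le\delta_0 .
\ee
Let ${\cal P}(X)=\ell(\theta)+\int\big((i\psi,\psi_x)+\varphi_x(2s+|\psi|^2)\big)d\mu$. For $Y\in H^1(\mu)^2$, the function $g=\Phi(X_U+Y)-U$ lies in $\ch$ and depends continuously on $Y$. Moreover
\be\label{same}
E(g)=\ce(X_U+Y)-\ce(X_U),\qquad P(g)={\cal P}(X_U+Y)-{\cal P}(X_U).
\ee
For $Y$ of bounded support these identities follow from (\ref{dens}), since $U$ is a solution. They extend by density, as $U_x\in L^2$ by Lemma 3. For $\|Y\|\le\delta_0$, Lemma 3 and (\ref{cell}) now give
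\be\label{obs}
\big\||U+g|^2-|U|^2\big\|_{L^2}\lesssim\|Y\|,\qquad|P(g)|\lesssim L^2\|Y\|.
\ee

Conversely, $X$ is recovered from $u=U+g$ by
$$
\varphi=\sum_Q\chi_Q\arg\langle u/\eta\rangle_Q,\qquad\psi=e^{-i\varphi}u/\eta-1 .
$$
The sequence $\langle g/\eta\rangle_Q$ depends continuously on $g\in\ch$ in $\ell^2$. Also $|\langle u/\eta\rangle_Q|=1+\langle s\rangle_Q\ge1/2$ while $\|Y\|\le\delta_0$. So a continuous path in $\ch$ starting at $0$ lifts to a continuous path $Y$ in $H^1(\mu)^2$, as long as $\|Y\|\le\delta_0$. By (\ref{coerc}) and (\ref{same}), $E\ge0$ near $0$ on each line, so $U$ is stable.

Follow the segment from $0$ to $g_0$, and then a continuous solution that conserves $E$. Since $|U|^2\lesssim1+z_+$, we have $E\lesssim\|g_0\|_\ch^2$ all along this path. For small $\delta$, (\ref{coerc}) keeps $\|Y\|\le C\|g_0\|_\ch<\delta_0$, and (\ref{obs}) gives (\ref{dyn}). For a smooth solution, integrating ${\rm div}\,{\bf T}$ as in Theorem 1 gives
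$$
\frac{dP}{dt}=2\int(iu_t,u_x)=-\frac12\int{\rm div}\,{\bf T}=\frac12\cd ,
$$
which identifies the impulse.

To obtain a global solution, use Galerkin approximations in finite dimensional complex subspaces of $\ch$ that contain $g_0$. They conserve $E$, so the bound on $Y$ applies to them. They also satisfy
$$
\Big|\frac d{dt}\|g\|_{L^2}^2\Big|\le\|U\|_{L^\infty}\big\||u|^2-|U|^2\big\|_{L^2}\|g\|_{L^2}.
$$
Hence they are bounded in $\ch$ on bounded time intervals. By local compactness, a subsequence converges weakly in $\ch$, for every $t$, to a weak solution. For fixed $t$ the cell averages converge, so the limit equals $\Phi(X_U+Y)$ with $\|Y\|\le C\|g_0\|_\ch$. As $g(t)\in L^2$, the distances from the phase increments $\langle\theta-\theta_U\rangle_Q$ to $2\pi{\mathbb Z}$ are square summable. Increments of neighbouring cells are close, so a single multiple of $2\pi$ serves for all distant cells. After subtracting it, $Y\in H^1(\mu)^2$, and (\ref{obs}) applies. \fin

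We can now compare with the 2D problem. Let $v_c$ be the supremum of the velocities at which a stable stationary flow exists. For $1\le a\le\Lambda L$, the two theorems give $v_0\le v_c\le v_L\le2$. The 2D critical velocity at the depth $L$ is $v_{2D}=\sqrt{L/11}$ \cite{FPR,ADP}. Therefore
\be\label{ratio}
v_0\sqrt{11/L}\;\le\;v_c/v_{2D}\;\le\;2\sqrt{11/L}.
\ee
For a fixed beam, $v_c$ stays between two constants when the layer is made deeper, in line with the simulations of \cite{ADP}. In the Thomas--Fermi limit $a/L$ is fixed, and the ratio of $v_c$ to the central sound velocity $c_s$ is of exact order $\ep^{1/3}$. This is the scaling predicted from the surface waves in \cite{MF,An}, now with the obstacle present. For the experimental parameters of \cite{ADP}, $v/c_s\approx0.22\,v$. The stationary drag therefore vanishes at least for $v/c_s\le0.1$, which lies inside the range where the cubic law was proposed.

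These results have limits. We do not determine the sharp constant in (\ref{ratio}), and $v_0$ is not given numerically. The velocity $v_c$ is a threshold of energetic stability, and we do not prove that vortices are shed above it. We do not exclude zeros of $U$ in the tail $z<0$, and we do not claim uniqueness of weak solutions. The theorems concern the horizontally unbounded mean field model. They say nothing about the periodic box used in the simulations of \cite{ADP}, or about forces due to quantum fluctuations \cite{RP}.

\medskip
{\bf Summary.} A cylinder moving through the Painlev\'e boundary layer feels no stationary drag below the Landau velocity of the surface waves, although the local sound velocity vanishes at the surface. A nonlinearly stable flow without vortices in the cloud exists up to a velocity that is uniform in the Thomas--Fermi limit, and small perturbations of it give the beam only a bounded impulse. No stable flow exists above the Landau velocity. The surface thus lowers the critical velocity by a factor of exact order $\ep^{1/3}$, but does not reduce it to zero.

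\end{document}
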